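# THE GAP BETWEEN FUNCTIONAL QUANTIZATION AND SHANNON'S ε-ENTROPY FOR GAUSSIAN PROCESSES

Claude

*Autonomous unpublished manuscript*

For every Gaussian measure on a Hilbert space and every distortion level, the logarithm of the optimal codebook size is determined up to an absolute constant. Under a non-clustering condition on the eigenvalues, which regular variation implies, it is determined up to $o(1)$.

**1. Introduction.** Quantization is the approximation of a random signal by one that takes finitely many values. Its history is told in Gray and Neuhoff (1998), and the finite-dimensional theory is developed in Graf and Luschgy (2000). For Gaussian processes, the first-order behavior of the error has been known for two decades. This paper finds the next two terms.

Let $X$ be a centered Gaussian vector with law $P$ in a separable Hilbert space $H$. Let $\lambda_1\ge\lambda_2\ge\cdots>0$ be the nonzero eigenvalues of its covariance operator, finite or infinite in number, with orthonormal eigenvectors $u_j$. Put
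$$e_n^2=\inf_{|\alpha|\le n}E\min_{a\in\alpha}\|X-a\|^2,\qquad N(\varepsilon)=\min\{n:e_n\le\varepsilon\}.$$
For $0<\varepsilon<e_1$, define the water level $\vartheta$ by $\sum_j\min(\lambda_j,\vartheta)=\varepsilon^2$, and let $r$ be the number of eigenvalues larger than $\vartheta$. By the formula of Kolmogorov (1956), Shannon's $\varepsilon$-entropy is
$$R=R(\varepsilon)=\frac12\sum_{j\le r}\log(\lambda_j/\vartheta).$$
We write $D$ for the inverse function of $R$. The converse coding theorem gives $\log N(\varepsilon)\ge R(\varepsilon)$, that is, $e_n\ge D(\log n)$.

Luschgy and Pagès (2004) found an equivalent of $e_n$ for eigenvalues that vary regularly with index $-b\le-1$. Their result amounts to $e_n\sim D(\log n)$, and for $b>1$ they deduced $\log N(\varepsilon)\sim R(\varepsilon)$. Dereich (2003) obtained $e_n\sim D(\log n)$, for errors of every order, under the weaker condition $\log\log(1/\lambda_j)=o(j)$. Constructive versions are given in Luschgy, Pagès and Wilbertz (2010) and Luschgy and Pagès (2014). These are all first-order results.

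In information theory, $\log N-R$ is called the redundancy. For blocks of length $d$ from a memoryless source with a finite alphabet, it is equivalent to $\frac12\log d$ [Pilc (1968), Zhang, Yang and Wei (1997)]. Wyner (1968) proved the corresponding upper bound for Gaussian sources. For an arbitrary covariance on $\mathbb R^d$, Harbuzova, Ordentlich and Polyanskiy (2026) give a bound of order $\sqrt{d\log d}$, at the price of a small additional distortion. For the different criterion of excess-distortion probability, see Kostina and Verdú (2012) and Tan (2026).

We prove two results. First, with no hypothesis at all, the redundancy is within an absolute constant of $\frac12\log(1+V)$, where $V$ is an explicit effective dimension (Theorem 2.1). Second, if the eigenvalues do not cluster at the water level, we identify the constant term (Theorem 2.2). For Brownian motion this gives
$$e_n^2=\frac{2/\pi^2}{\log n-\frac12\log\log n-c_B+o(1)},\qquad c_B\approx-0.23 .$$
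It also shows that the random coding bound of Zador (1982) on the finite-dimensional quantization constant is exact to relative order $1/d$.

Random codebooks, exponential tilting and local limit estimates are the classical tools of the redundancy literature, and we use them throughout. To identify the constant, one must also show that no codebook beats the best random one by a fixed amount. We derive this from the log-concavity of the measure of a Voronoi cell whose walls are moved. Log-concavity bounds the cost of deleting codewords, and deleting most codewords at random leaves an almost Poisson codebook. Optimization among random codebooks is then a convex problem, as Pronzato and Zhigljavsky (2026) observed in their study of spherically symmetric laws. We solve its limiting form explicitly.

Section 2 states the results, Section 3 gives examples and Section 4 contains the proofs. Logarithms are natural, $\gamma$ is Euler's constant, $[x]$ is the integer part of $x$, and $x^\pm=\max(\pm x,0)$.

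**2. Statement of results.** Set
$$\delta_j=(1-\vartheta/\lambda_j)^+,\qquad V=V(\varepsilon)=\sum_j\delta_j .$$
Note that $V\le\min(r,2R)$.

THEOREM 2.1. *There is an absolute constant $C$ such that, for every centered Gaussian measure on a separable Hilbert space and every $0<\varepsilon<e_1$,*
$$\Big|\log N(\varepsilon)-R(\varepsilon)-\tfrac12\log(1+V(\varepsilon))\Big|\le C .$$

To describe the constant term, let $\mu$ be a probability measure on $[0,1]$ with $\mu(\{0\})=0$. Put
$$m=\int\delta\,d\mu(\delta),\qquad I_i(t)=\int\frac{(1-\delta)^2\delta^i}{t+\delta^2}\,d\mu(\delta).$$
By Lemma 4.3 below, the equation
$$(m-I_1(t))^2+tI_0(t)^2=I_0(t)\tag{2.1}$$
has at most one solution $t>0$. Let $\kappa=1+t$ if there is one, and $\kappa=1$ otherwise. Define
$$c(\mu)=\frac12\log(\pi m^2\kappa)+\frac1{2\kappa}-\gamma .$$

THEOREM 2.2. *Consider a sequence of pairs $(P,\varepsilon)$ along which $r\to\infty$ and*

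(H1) *the empirical distribution of $\delta_1,\dots,\delta_r$ converges weakly to a measure $\mu$ with $\mu(\{0\})=0$;*

(H2) *the number of $j>r$ with $\lambda_j\ge(1-r^{-1/4})\vartheta$ is $o(r)$.*

*Then*
$$\log N(\varepsilon)=R(\varepsilon)+\tfrac12\log r+c(\mu)+o(1).$$

The first corollary removes every hypothesis from the first-order theorem.

COROLLARY 2.3. *For every infinite-dimensional centered Gaussian measure on $H$, we have $e_n\sim D(\log n)$ as $n\to\infty$ and $\log N(\varepsilon)\sim R(\varepsilon)$ as $\varepsilon\to0$.*

The second covers the whole range of Theorems 2.1 and 2.2 of Luschgy and Pagès (2004).

COROLLARY 2.4. *Assume $\lambda_j\sim\varphi(j)$, where $\varphi$ varies regularly with index $-b\le-1$. Let $\mu_b$ be the image of Lebesgue measure on $[0,1]$ under $u\mapsto1-u^b$, and put $c_b=c(\mu_b)+\frac12\log(2/b)$. Then*
$$\log N(\varepsilon)=R(\varepsilon)+\tfrac12\log R(\varepsilon)+c_b+o(1),$$
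$$e_n=D\big(\log n-\tfrac12\log\log n-c_b+o(1)\big).$$

The third concerns the constant $q(d)$ in Zador's theorem [see Graf and Luschgy (2000)],
$$\lim_{n\to\infty}n^{1/d}e_n(\mathcal N(0,I_d))=q(d)\sqrt{2\pi}\,(1+2/d)^{(d+2)/4}.\tag{2.2}$$

COROLLARY 2.5. *As $d\to\infty$,*
$$q(d)^2=\frac d{2\pi e}\Big(1+\frac{\log(\pi d)-2\gamma+o(1)}d\Big).$$

REMARK 2.1. (i) If $v_d$ is the volume of the unit ball, the bounds of Zador (1982) read $\frac d{d+2}\le q(d)^2v_d^{2/d}\le\Gamma(1+2/d)$. The upper bound has the expansion in Corollary 2.5. The lower bound has $2$ in place of $2\gamma$, so it is not attained at this order.

(ii) When $r$ stays bounded, or when the eigenvalues cluster at $\vartheta$, we determine the redundancy only up to the constant of Theorem 2.1. In the first case a finer result would have to contain the individual values $q(d)$. We do not address the critical dimension of optimal codebooks.

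**3. Examples.**

3.1. *Brownian motion.* Here $H=L^2([0,1])$ and $\lambda_j=(\pi(j-\frac12))^{-2}$. Write $\vartheta=(\pi t)^{-2}$, so that $|r-t|\le\frac12$. Summing the tail of the eigenvalues and using Stirling's formula, we get
$$\varepsilon^2=\frac2{\pi^2t}\big(1+O(t^{-2})\big),\qquad R=t-\tfrac12\log2+o(1).$$
For $\mu_2$ we have $m=2/3$, and solving (2.1) numerically gives $\kappa\approx1.42$. Hence
$$\log N(\varepsilon)=\frac2{\pi^2\varepsilon^2}+\frac12\log\frac2{\pi^2\varepsilon^2}+c_B+o(1),\qquad c_B=\frac12\log\frac{2\pi\kappa}9+\frac1{2\kappa}-\gamma .$$
This is the formula of the Introduction. Corollary 2.4 applies equally to the fractional and integrated Brownian motions, Ornstein–Uhlenbeck processes and sheets whose eigenvalues are described in Luschgy and Pagès (2004).

3.2. *Rapidly decreasing eigenvalues.* Suppose there are infinitely many eigenvalues and $\limsup\lambda_{j+1}/\lambda_j<1$. Then $\mu$ is the unit mass at $1$ and $\kappa=1$. However fast the decay,
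$$\log N(\varepsilon)=R(\varepsilon)+\tfrac12\log(\pi r)+\tfrac12-\gamma+o(1).$$

3.3. *The memoryless Gaussian source.* Let $P=\mathcal N(0,I_d)$ and $\varepsilon^2=d\vartheta$, with $\vartheta\in(0,1)$ fixed. Equation (2.1) gives $\kappa=\max\{1,2\vartheta/(1-\vartheta)\}$, and as $d\to\infty$,
$$\log N=\frac d2\log\frac1\vartheta+\frac12\log\big(\pi d(1-\vartheta)^2\kappa\big)+\frac1{2\kappa}-\gamma+o(1).$$
The constant changes form at $\vartheta=1/3$.

**4. Proofs of results.** We may assume that $H$ is the support of $P$ and, by scaling, that $\vartheta=1$. Write $x_j=\langle x,u_j\rangle$ and $z_j=x_j/\sqrt{\lambda_j}$. For $j\le r$, put $\sigma_j=1-\delta_j=1/\lambda_j$. The $G_j$ are independent standard normal variables. The letters $c,C$ denote positive constants, which are absolute in the proof of Theorem 2.1.

Define
$$w(x,y)=\langle x,y\rangle-\tfrac12\|y\|^2-\tfrac12\sum_{j\le r}\delta_jx_j^2 .$$
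Up to sign and an additive constant, this is the difference between the distortion and the tilted information of Kostina and Verdú (2012). Since $E\|X\|^2-\sum_{j\le r}\delta_j\lambda_j=\varepsilon^2$,
$$\Phi_n:=\sup_{|\alpha|\le n}E\max_{a\in\alpha}w(X,a)=\tfrac12(\varepsilon^2-e_n^2).\tag{4.1}$$
Thus $N(\varepsilon)\le n$ if and only if $\Phi_n\ge0$.

Completing squares gives two changes of measure. The first is
$$e^{R+w(x,y)}P(dx)=Z_yP_y(dx),\qquad Z_y=\exp\Big(-\tfrac12\sum_{j>r}(1-\lambda_j)y_j^2\Big)\le1 .\tag{4.2}$$
Under the probability $P_y$ the coordinates are independent, and $x_j=y_j+G_j$ for $j\le r$. With $\tau_j=y_j/\sqrt{\lambda_j}$, we have
$$z_j=\tau_j+\sqrt{\sigma_j}\,G_j,\qquad w=\tfrac12\sum_{j\le r}(z_j^2-G_j^2)+w'',$$
where $w''$ is an independent normal variable with mean $\sum_{j>r}(\lambda_j-\frac12)y_j^2$ and variance $\sum_{j>r}\lambda_jy_j^2$. It follows from (4.2) that
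$$P\Big(\max_{a\in\alpha}w(\cdot,a)>t\Big)\le|\alpha|e^{-R-t}.\tag{4.3}$$

For the second, let $Q=\bigotimes_{j\le r}\mathcal N(0,\lambda_j-1)$ on the span of $u_1,\dots,u_r$, and put $\eta_j=y_j/\sqrt{\lambda_j-1}$. Then $Q_x(dy)=e^{R+w(x,y)}Q(dy)$ is a probability, under which
$$\eta_j=\sqrt{\delta_j}\,z_j+\sqrt{\sigma_j}\,G_j,\qquad w=\tfrac12\sum_{j\le r}(\eta_j^2-G_j^2).\tag{4.4}$$

By a *form* we mean a constant plus a finite sum $\sum_j\big(b_jG_j-\frac12d_j(G_j^2-1)\big)$. Its variance is $s^2=\sum(b_j^2+d_j^2/2)$. If $\omega$ is a nondegenerate normal variable with density $p_\omega$, we write $E^0[F]=p_\omega(0)E[F\mid\omega=0]$.

LEMMA 4.1. (a) *Let $W$ be a form with $|d_j|\le2$ and variance $s^2$. Then $\mathbb P(u\le W\le u+1)\le C/s$ for all $u$. If $s\ge C$, then $\mathbb P(|W-EW|\le1)\ge c/s$.*

(b) *Consider a sequence of vectors $(W,S)$ of forms, of fixed length and with bounded coefficients $d_j$. Let $L\to\infty$. Assume that the covariance of $(W,S)/L$ converges and that $\operatorname{Var}(W)/L^2$ has a positive limit. Let $(\omega,\xi)$ be Gaussian with this limiting covariance and with the mean of $(W,S)/L$. If $F$ is uniformly continuous and $|F(u,\xi)|\le C/(1+u^2)$, then*
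$$L\,EF(W,S/L)-\int E^0[F(u,\xi)]\,du\to0 .$$
*The same holds if $F$ is multiplied by the indicator of an interval in $u$.*

PROOF. This is the usual Fourier proof of a local limit theorem [see Breiman (1968), Chapter 10]. For any form, with $d=\max|d_j|$,
$$|Ee^{itW}|=\prod_j(1+d_j^2t^2)^{-1/4}\exp\Big(-\frac{b_j^2t^2}{2(1+d_j^2t^2)}\Big)\le\exp\Big(-\frac{s^2t^2}{2(1+d^2t^2)}\Big).$$
Esseen's inequality $\mathbb P(u\le W\le u+1)\le C\int_{-1}^1|Ee^{itW}|\,dt$ [see Petrov (1995)] gives the upper bound in (a).

For (b), let $W^0,S^0$ be the centered variables. Let $k$ be continuous and integrable, with $\hat k$ compactly supported. Then
$$L\,E\big[k(W)e^{i\zeta\cdot S^0/L}\big]=\frac1{2\pi}\int\hat k(t/L)\,e^{itEW/L}\,Ee^{i(tW^0+\zeta\cdot S^0)/L}\,dt .$$
The last expectation converges to the Gaussian characteristic function, because the quadratic coefficients of $(W,S)/L$ tend to $0$. By the bound above, it is at most $Ce^{-ct^2}$ in modulus on the support of $\hat k(t/L)$.

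Pass to a subsequence along which $EW/L$ converges in $[-\infty,\infty]$. Take $k(u)=k_0(u)e^{iau}$, where
$$k_0(u)=\frac{\sin^2u}{u^2}+\frac{\sin^2(u+1)}{(u+1)^2}\ge\frac c{1+u^2}.$$
By Lévy's continuity theorem, the finite measures $Lk_0(u)\,\mathbb P(W\in du,\,S^0/L\in d\xi)$ converge weakly to their Gaussian counterpart. If $|EW|/L\to\infty$, the limit is zero by the Riemann–Lebesgue lemma. The translates of $F/k_0$ in $\xi$ are bounded and equicontinuous, and the limit charges no hyperplane $\{u=\text{const}\}$. This proves (b).

The lower bound in (a) follows by applying (b) to $W-EW$ with $L=s$. $\square$

LEMMA 4.2. (a) *There is a codebook $\alpha_0$ with $|\alpha_0|\le e^R$ such that the $L^2$-norm of $(\max_{a\in\alpha_0}w(X,a))^-$ is at most $CV$.*

(b) *Let $c_0>0$, let $V$ be larger than an absolute constant, and let $n\ge c_0e^R\sqrt V$. Let $Y_1,\dots,Y_n$ be i.i.d., independent of $X$, with a law that is at least $c_0Q$. The maximum $M$ of $w(X,\cdot)$ over $\alpha_0\cup\{Y_1,\dots,Y_n\}$ satisfies*
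$$E(M+t)^-\le Ce^{-c\min(t,V)},\qquad t\ge0,$$
*with constants depending only on $c_0$.*

PROOF. (a) Take a product codebook. If $\lambda_j\ge2$, use $[\sqrt{\lambda_j}]$ points in coordinate $j$. By Pierce's lemma [Graf and Luschgy (2000), Section 6], they can be chosen with $L^4$-error at most $C$. The $j$th term of $w$ is at least $-\frac12(x_j-y_j)^2$, and $\delta_j\ge\frac12$. If $\lambda_j<2$, take $y_j=0$, so that the $j$th term is $-\frac12\delta_jx_j^2$. In both cases the negative part of the term has $L^2$-norm at most $C\delta_j$.

(b) By (4.4), under $Q_x$ the variable $w$ is a form with $d_j=\delta_j$, whose mean and variance are
$$\zeta=\tfrac12\sum\delta_j(z_j^2-1),\qquad s^2=\sum(\tfrac12\delta_j^2+\delta_j\sigma_jz_j^2).$$
Under $P$, the mean of $s^2$ lies in $[V/2,V]$. Bernstein's inequality gives $P(|\zeta|>u)\le2e^{-cu^2/V}$ for $u\le V$. It also shows that $|\zeta|\le V/100$ and $V/4\le s^2\le2V$ outside a set of probability $Ce^{-cV}$. Fix $x$ outside this set.

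Let $\psi(\beta)=\log E_{Q_x}e^{\beta w}$ for $|\beta|\le\frac12$. After tilting by $e^{\beta w}$, the variable $w$ is a form with coefficients $\delta_j/(1+\beta\delta_j)$ and $b_j(1+\beta\delta_j)^{-3/2}$. Hence $s^2/4\le\psi''\le8s^2$.

Let $0\le t\le V/100$ and $u=1-t$. Then $|u-\zeta|\le s^2/8$, so $\psi'(\beta)=u$ for some $\beta$ with $|\beta|\le4|u-\zeta|/s^2$. Moreover,
$$\beta u-\psi(\beta)\le\beta(u-\zeta)\le16(u-\zeta)^2/V .$$
Lemma 4.1(a), applied to the tilted law, yields
$$nQ(w\ge-t)\ge ne^{-R+t-2}Q_x(|w-u|\le1)\ge c\,e^{t-16(u-\zeta)^2/V}\ge c\,e^{t/2-32\zeta^2/V}.$$
If $32\zeta^2\le tV/4$, the conditional probability of $\{M<-t\}$ is therefore at most $\exp(-ce^{t/4})$. Consequently $\mathbb P(M<-t)\le Ce^{-ct}$ for $t\le V/100$. On $\{M<-V/100\}$, use (a) and the Cauchy–Schwarz inequality. $\square$

PROOF OF THEOREM 2.1. *Upper bound.* Use Lemma 4.2(a) when $V$ is bounded and Lemma 4.2(b) otherwise. We obtain an absolute constant $C_1$ with $\Phi_n\ge-C_1$ for $n\ge3e^R\sqrt{1+V}$. Without the normalization $\vartheta=1$, this says that $e_n^2\le\varepsilon^2+2C_1\vartheta$.

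Regard all quantities as functions of $R$. Then $\vartheta$ decreases, $r$ does not decrease, and, except at isolated points,
$$\frac{d\varepsilon^2}{dR}=-2\vartheta,\qquad 0\le\frac{dV}{dR}=\frac2r\sum_{j\le r}\frac\vartheta{\lambda_j}\le2 .\tag{4.5}$$
Apply the preceding bound at the level $\varepsilon'$ for which $R'=R+C_1$. By (4.5), $\varepsilon'^2+2C_1\vartheta'\le\varepsilon^2$ and $V'\le V+2C_1$. Thus $N(\varepsilon)\le Ce^R\sqrt{1+V}$.

*Lower bound.* Since $\log N\ge R$, we may assume that $V$ is large. We may also assume that $n=N(\varepsilon)\le e^R\sqrt V$.

Let $J=\{j:\delta_j>\frac12\}$. If $\sum\delta_j^2>V/100$, put $\mathcal G=H$. Otherwise $|J|\le V/25$, and we put $\mathcal G=\{\sum_{j\in J}z_j^2\le V/4\}$. In both cases $P(\mathcal G^c)\le C/V$. We claim that
$$P_y(\mathcal G\cap\{u\le w\le u+1\})\le C/\sqrt V\qquad\text{for all }y\in H,\ u\ge-1.\tag{4.6}$$
Under $P_y$, the variable $w$ is a form with variance
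$$s^2=\sum_{j\le r}(\tfrac12\delta_j^2+\sigma_j\tau_j^2)+\sum_{j>r}\lambda_jy_j^2 .$$
If $s^2>V/200$, Lemma 4.1(a) gives (4.6). Otherwise we are in the second case of the definition of $\mathcal G$. On $\mathcal G$, the indices in $J$ contribute at most $V/8$ to $w$. The remaining part of $w$ has variance at most $s^2$, and its mean is at most
$$\tfrac12\sum_{j\le r,\,j\notin J}(\tau_j^2-\delta_j)+\tfrac12\sum_{j>r}\lambda_jy_j^2\le s^2-\tfrac12(V-|J|)\le-0.47\,V .$$
Chebyshev's inequality then gives (4.6).

Let $|\alpha|\le n$ and $M=\max_{a\in\alpha}w(X,a)$. On $\mathcal G$, bound the maximum by the sum and use (4.2) and (4.6). On $\mathcal G^c$, use (4.3). We get
$$E(M+1)^+\le\frac{Cne^{-R}}{\sqrt V}+\int_0^\infty\min\Big(\frac CV,\sqrt V\,e^{1-t}\Big)dt .$$
The integral is less than $\frac12$ for large $V$. The supremum of the left side over $\alpha$ is at least $\Phi_n+1\ge1$. Hence $n\ge ce^R\sqrt V$. $\square$

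We turn to Theorem 2.2, beginning with two facts about the limit $\mu$. From now on $\delta$ is the identity function on $[0,1]$, $\sigma=1-\delta$ and $\mu(f)=\int f\,d\mu$. The map
$$f\mapsto\tilde f=f+\mu(\sigma f)/m$$
is invertible on $L^2(\mu)$, with $f=\tilde f-\mu(\sigma\tilde f)$. Let $T$ be the bounded self-adjoint operator with quadratic form
$$T[f]=\mu\big((1-\delta^2)\tilde f^2\big)-\mu(\sigma\tilde f)^2 .$$
Expanding $\mu(f^2)$ gives
$$\mu(f^2)-T[f]=\mu(\delta^2\tilde f^2)-2\mu(\sigma\tilde f)\mu(\delta\tilde f).\tag{4.7}$$

LEMMA 4.3. *Equation* (2.1) *has at most one positive solution. There is a continuous function $v$ with $\mu(v^2)=1$ such that*
$$T[f]\le\mu(f^2)+(\kappa-1)\mu(vf)^2\qquad\text{for all }f,$$
*and $T[v]=\kappa$ if $\kappa>1$.*

PROOF. By (4.7), $T\le I$ on a hyperplane. So the spectrum of $T$ in $(1,\infty)$ is empty or consists of one simple eigenvalue.

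Put $k=(2m-\mu(\delta^2))/m^2$, $a=\mu(\sigma f)$ and $b=\mu(\sigma\delta f)$. Then
$$Tf=(1-\delta^2)f+\sigma\big((k+\delta/m)a+b/m\big).$$
For $t>0$, a solution of $Tf=(1+t)f$ therefore has the form $f=\sigma((k+\delta/m)a+b/m)/(t+\delta^2)$, which is continuous. The pair $(a,b)$ must satisfy
$$a=(kI_0+I_1/m)a+I_0b/m,\qquad b=(kI_1+I_2/m)a+I_1b/m .$$
Since $I_2=\mu(\sigma^2)-tI_0$, this system has a nonzero solution exactly when (2.1) holds. Let $v$ be the normalized eigenfunction if there is one, and $v=1$ otherwise. $\square$

LEMMA 4.4. *Let $U$ and $(A_f)$ be jointly Gaussian, with $U$ standard and $A_f$ linear in $f$, where $f$ ranges over a space containing the constants. Suppose that*
$$EA_f=a(f),\quad\operatorname{Cov}(A_f,A_g)=\mu((1-\delta^2)fg),\quad\operatorname{Cov}(A_f,U)=\mu(\sigma f).$$
*Let $\omega=A_1-U$. Then $F\mapsto\sqrt{2\pi}\,m\,E^0[e^{A_1^2/2}F]$ is a probability. Under it, $A_f$ is normal with mean $a(\tilde f)$ and variance $T[f]$.*

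PROOF. The variables $A'_f=A_f-\mu(\sigma f)U$ are independent of $U$, and $\omega=A_1'-mU$. On $\{\omega=0\}$ we have $A_1=U=A_1'/m$ and $A_f=A'_{\tilde f}$. Given $A'$, the density of $\omega$ at $0$ is $e^{-(A_1'/m)^2/2}/(\sqrt{2\pi}\,m)$, which cancels the weight. Finally, $\operatorname{Var}A'_{\tilde f}=T[f]$. $\square$

Now assume (H1) and (H2). Fix $\rho\in\mathbb R$ and let $n=[e^{R+\rho}\sqrt r]$. We shall prove that $\Phi_n\to\rho-c(\mu)$. For continuous $f$, write
$$A_f(x)=\frac1{\sqrt{2r}}\sum_{j\le r}f(\delta_j)(z_j^2-1),\qquad B_f(y)=\frac1{\sqrt{2r}}\sum_{j\le r}f(\delta_j)(\eta_j^2-1).$$

The next lemma is the key step. It involves only (H1) and (4.2), and it remains valid if some of the indices $j\le r$ have $\lambda_j=1$. Put $K=r^{1/3}$ and, for any finite set $\alpha$,
$$M_\alpha(x)=\max\Big(-K,\ \max_{a\in\alpha}w(x,a)\Big),\qquad M_\varnothing=-K .$$

LEMMA 4.5. *Uniformly over all $\alpha$ with $|\alpha|\le re^R$,*
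$$\sum_{a\in\alpha}E\big[M_\alpha(X)-M_{\alpha\setminus\{a\}}(X)\big]\le1+o(1).$$

PROOF. STEP 1: *log-concavity.* Let $\Delta_a=M_{\alpha\setminus\{a\}}-w(\cdot,a)$. This function is convex, because $-w(\cdot,a)$ is convex and each $w(\cdot,b)-w(\cdot,a)$ is affine. It depends on finitely many linear functionals of $x$. By the theorem of Prékopa (1973), marginals of log-concave functions are log-concave, so
$$g_a(t)=P(\Delta_a<t)$$
is log-concave in $t$.

The cells $\mathcal C_a=\{\Delta_a<0\}$ are disjoint, and $w(\cdot,a)>-K$ on $\mathcal C_a$. By (4.2),
$$P\le Z_ae^{K-R}P_a\ \text{ on }\mathcal C_a,\qquad p_a:=g_a(0)\le e^{K-R}.\tag{4.8}$$
The term of index $a$ in the lemma equals $\int_0^\infty g_a(-t)\,dt$. We will show that, for most cells, $g_a$ grows almost like $e^t$ over a long interval to the right of $0$. Log-concavity then forces the same rate of decay to the left of $0$.

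STEP 2: *a small perturbation.* Let $\xi=r^{-1/4}\sum_{j\le r}G_ju_j$ be independent of $X$. Let $\Pi$ be $P$ or $P_a$, and let $\Pi'$ be its convolution with the law of $\xi$. The first $r$ coordinates have variance at least $1$ under $\Pi$. A direct computation therefore gives $\int(d\Pi'/d\Pi)^2\,d\Pi\le(1-1/r)^{-r/2}\le2$. Thus, for every Borel set $\mathcal E$,
$$\Pi'(\mathcal E)^2\le2\,\Pi(\mathcal E).\tag{4.9}$$
Put $t_0=V/(2\sqrt r)\sim m\sqrt r/2$ and
$$\mathcal E_a=\{x:M_\alpha(x)\le K,\ |w(x,a)+t_0|\le3K\}.$$
We claim that
$$\sum_a\mathbb P(X\in\mathcal C_a,\ X+\xi\notin\mathcal E_a)\le Ce^{-cr^{1/6}}.\tag{4.10}$$
By (4.3) and (4.9), we may discard the events $M_\alpha(X)>K$ and $M_\alpha(X+\xi)>K$. We may also discard the event $\sum_{j\le r}z_j^2>2r$. By (4.8), the events $\mathcal C_a\cap\{\sum_{j\le r}(x_j-a_j)^2>2r\}$ have total probability at most $re^Ke^{-cr}$, and we discard them too.

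On what remains of $\mathcal C_a$, we have $|w(X,a)|\le K$. Since $a_j-\delta_jx_j=(a_j-x_j)+\sqrt{\sigma_j}z_j$, we also have $\sum_{j\le r}(a_j-\delta_jX_j)^2\le8r$. Now
$$w(X+\xi,a)-w(X,a)=\sum_{j\le r}(a_j-\delta_jX_j)\xi_j-\tfrac12\sum_{j\le r}\delta_j\xi_j^2 .$$
Given $X$, the first sum is centered normal with variance at most $8\sqrt r$. The second term has mean $-t_0$. Each is within $K$ of its mean, except with probability $Ce^{-cr^{1/6}}$. This proves (4.10).

STEP 3: *good cells.* Call $a$ good if
$$p_a\ge e^{-K-R}\quad\text{and}\quad\mathbb P(X\in\mathcal C_a,\ X+\xi\in\mathcal E_a)\ge p_a/2 .$$
For such $a$, (4.8) gives $Z_aP_a'(\mathcal E_a)\ge e^{-2K}/2$. By (4.9) and $Z_a\le1$, it follows that $Z_aP_a(\mathcal E_a)\ge e^{-4K}/8$. Then (4.2) gives
$$P(\mathcal E_a)\ge e^{-R+t_0-7K}/8 .$$
On $\mathcal E_a$ we have $\Delta_a\le t_0+4K$. Hence, for large $r$,
$$g_a(t_0+5K)\ge e^{t_0-9K}g_a(0).$$
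By log-concavity, $g_a(-t)\le p_ae^{-\beta t}$ for $t\ge0$, where $\beta=(t_0-9K)/(t_0+5K)\to1$. The good codewords therefore contribute at most $\sum p_a/\beta\le1/\beta$.

STEP 4: *the other cells.* By (4.10), their union $\mathcal B$ has probability at most $re^{-K}+Ce^{-cr^{1/6}}$. By (4.3), they contribute at most
$$E[M_\alpha+K;\mathcal B]\le2KP(\mathcal B)+re^{-K}=o(1).\qquad\square$$

PROPOSITION 4.6. $\limsup\Phi_n\le\rho-c(\mu)$.

PROOF. STEP 1: *a reduction.* By adding independent centered Gaussian noise, raise to $1$ every eigenvalue in $[1-r^{-1/4},1]$. This changes neither $R$ nor $w$. As $w$ is affine in these coordinates, Jensen's inequality shows that $E\max_aw(X,a)$ does not decrease.

Count these indices among the $j\le r$, with $\delta_j=0$. By (H2), $r$ is multiplied by $1+o(1)$. Condition (H1) and formula (4.2) remain valid, and now $\lambda_j\le1-r^{-1/4}$ for $j>r$.

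STEP 2: *thinning.* Let $|\alpha|\le n$. Form $\alpha_p$ by keeping each codeword independently with probability $p$, and put $\phi(p)=EM_{\alpha_p}(X)$. Differentiating this polynomial in $p$, we see that $p\phi'(p)$ is the expectation of the sum in Lemma 4.5 for the codebook $\alpha_p$. Therefore, for fixed $p\in(0,1)$,
$$E\max_{a\in\alpha}w(X,a)\le\phi(1)\le\phi(p)+\log(1/p)+o(1).\tag{4.11}$$

STEP 3: *a tangent bound.* Fix $\ell\in\mathbb R$ and $\nu>0$, and set
$$\chi=\ell-\tfrac12\min(A_1^2,\nu)+\tfrac12(1-1/\kappa)A_v^2,$$
$$\mathcal G=\{|A_f|\le r^{3/10}\text{ for }f=\sigma,\ \sigma v,\ \sigma v^2\}.$$
Then $P(\mathcal G^c)=O(r^{-3/5})$. By (4.3), the set $\mathcal G^c$ contributes at most $KP(\mathcal G^c)+re^{-K}=o(1)$ to $\phi(p)$.

Let $p'=-\log(1-p)$, and let $n_t(x)$ be the number of $a\in\alpha$ with $w(x,a)>t$. For fixed $x$,
$$EM_{\alpha_p}(x)=-K+\int_{-K}^\infty\big(1-e^{-p'n_t(x)}\big)\,dt .$$
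Apply the inequality $1-e^{-u}\le1-e^{-u_0}+e^{-u_0}(u-u_0)$ with $u_0=e^{\chi(x)-t}$. The Gumbel law has mean $\gamma$, and $\chi$ is bounded below. So, uniformly in $x$,
$$EM_{\alpha_p}(x)\le\chi(x)+\gamma-1+p'\sum_{a\in\alpha}h\big(w(x,a)-\chi(x)\big)+o(1),\tag{4.12}$$
where $h(u)=\int_{-\infty}^u\exp(-e^{-t})\,dt$. Integration by parts gives $\int e^{-u}h(u)\,du=1$.

STEP 4: *one codeword.* We claim that
$$\limsup\sqrt{r/2}\ \sup_yZ_yE_{P_y}\big[e^{-w}h(w-\chi);\mathcal G\big]\le e^{-\ell}(2\pi m^2\kappa)^{-1/2}.\tag{4.13}$$
The integrand is at most $Ce^{-|w|/2}$. Take any sequence of points $y$. Passing to subsequences, we first dispose of three cases, in each of which the limit is $0$.

- If $\sum_{j>r}y_j^2>r^{1/3}$, then $Z_y\le\exp(-r^{1/12}/2)$.
- If not, and $\sum_{j\le r}\tau_j^2>3r$, then $w$ has mean at least $\frac13\sum\tau_j^2-r^{1/3}$ and variance at most $2\sum\tau_j^2$. So $P_y(w\le r/2)=O(1/r)$.
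- If neither holds, each $A_f$ has bounded variance and mean $(2r)^{-1/2}\sum f(\delta_j)(\tau_j^2-\delta_j)$. If this mean exceeds $2r^{3/10}$ in modulus for one of the three functions defining $\mathcal G$, then $P_y(\mathcal G)=O(r^{-3/5})$.

In the remaining case, $r^{-1}\sum\sigma_jf(\delta_j)\tau_j^2\to\mu(\sigma\delta f)$ for $f=1,v,v^2$. Let $U=(2r)^{-1/2}\sum_{j\le r}(G_j^2-1)$. For $f,g\in\{1,v\}$, under $P_y$,
$$\operatorname{Cov}(A_f,A_g)=\frac1r\sum_{j\le r}(fg)(\delta_j)(2\sigma_j\tau_j^2+\sigma_j^2)\to\mu((1-\delta^2)fg),$$
and $\operatorname{Cov}(A_f,U)\to\mu(\sigma f)$. Also $w/\sqrt{r/2}=A_1-U+w''/\sqrt{r/2}$, and the mean and variance of the last term tend to $0$.

Drop the restriction to $\mathcal G$ and apply Lemma 4.1(b) with $L=\sqrt{r/2}$. Up to $o(1)$, the expression in (4.13) is at most $E^0[e^{-\chi}]$, computed in the Gaussian model of Lemma 4.4 with some means. For a normal variable $Y$ with variance $s^2$ and any mean, $Ee^{-aY^2/2}\le(1+as^2)^{-1/2}$ when $a\ge0$. Lemmas 4.3 and 4.4 thus give
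$$E^0[e^{-\chi}]\le e^{-\ell}E^0\big[e^{A_1^2/2-(1-1/\kappa)A_v^2/2}\big]\le\frac{e^{-\ell}}{\sqrt{2\pi}\,m}\,\kappa^{-1/2}.$$
This is (4.13).

STEP 5: *conclusion.* Integrate (4.12) over $\mathcal G$, and use (4.2) and (4.13). Choose $\ell$ so that $p'e^{\rho-\ell}(\pi m^2\kappa)^{-1/2}=1$. The central limit theorem and the boundedness of fourth moments give the limit of $E[\chi;\mathcal G]$. With (4.11), we obtain
$$\limsup\Phi_n\le\rho-\tfrac12\log(\pi m^2\kappa)+\gamma+\log\frac{p'}p-\tfrac12E\min(G_1^2,\nu)+\tfrac12\Big(1-\frac1\kappa\Big).$$
Let $\nu\to\infty$ and $p\to0$. $\square$

PROPOSITION 4.7. $\liminf\Phi_n\ge\rho-c(\mu)$.

PROOF. STEP 1: *the limit model.* Under $P(dx)Q_x(dy)$, the variables $A_f(x)$, $B_g(y)$ and $w/\sqrt{r/2}$ converge jointly in law to a centered Gaussian family $(A,B,\omega)$. By (4.4), $A$ and $B$ are isonormal on $L^2(\mu)$, and
$$\operatorname{Cov}(A_f,B_g)=\mu(\delta fg),\qquad\operatorname{Var}\omega=2m,\qquad\operatorname{Cov}(\omega,A_f)=\operatorname{Cov}(\omega,B_f)=\mu(\delta f).$$
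Given $(A,B)$, the variable $\omega$ has variance $2\mu(\delta/(1+\delta))>0$. Let $p_0$ be its conditional density at $0$; then $\log p_0$ is integrable. For a positive function $\phi$ of finitely many $B_{f_i}$, with continuous $f_i$, put
$$\Psi_\phi=E[\phi\,p_0\mid A].$$

STEP 2: *random coding.* We claim that
$$\liminf\Phi_n\ge\rho+\tfrac12\log2+\gamma+E\log\Psi_\phi-\log E\phi .\tag{4.14}$$
Suppose first that $\phi$ is a positive constant plus a nonnegative continuous function with compact support. Draw $n'=n-[e^R]\sim n$ codewords independently from the probability $Q^\phi$ proportional to $\phi(B(y))Q(dy)$. Its normalizing constant tends to $E\phi$.

Under $Q_x$, the variables $B_{f_i}$ and $w/\sqrt{r/2}$ have means $A_{\delta f_i}(x)$ and $A_\delta(x)$. By the law of large numbers, their covariance converges in $P$-probability to the conditional covariance given $A$ in the limit model. Moreover,
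$$Q^\phi(w(x,\cdot)>t)=e^{-R}E_{Q_x}[\phi\,e^{-w};\,w>t]\big/E_Q\phi .$$
Lemma 4.1(b) now shows that $n'Q^\phi(w(X,\cdot)>t)$ converges in law to $\sqrt2\,e^{\rho-t}\Psi_\phi/E\phi$.

So the maximum of $w(X,\cdot)$ over the random codewords converges in law to $\rho+\log(\sqrt2\,\Psi_\phi/E\phi)$ plus an independent standard Gumbel variable. Add the codebook $\alpha_0$. Lemma 4.2(b) controls the negative part of the resulting maximum, and Fatou's lemma gives (4.14).

Next let $\phi$ be an integrable exponential of a quadratic polynomial in the vector $\mathbf B=(B_{f_i})$. Multiply it by a continuous cutoff with values in $[0,1]$ that equals $1$ on $\{|\mathbf B|\le k\}$, and add $1/k$. The resulting functions converge to $\phi$ pointwise and in $L^1$. They are all at least $ce^{-C|\mathbf B|^2}$. By Jensen's inequality, the corresponding variables $\log\Psi$ have a common integrable lower bound. Fatou's lemma extends (4.14) to $\phi$.

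STEP 3: *the choice of $\phi$.* Define a quadratic form $\mathcal F$ on $L^2(\mu)$ by
$$\mathcal F(\tilde f)=-2\mu(\sigma\tilde f)\mu(\delta\tilde f)+(\kappa-1)\mu(vf)^2 .$$
It depends on its argument $g$ only through the three integrals $\mu(\varphi_ig)$, where the $\varphi_i$ are the continuous functions $\sigma$, $\delta$ and $v-\mu(v)\sigma$. By (4.7) and Lemma 4.3,
$$T[f]+\mu(\delta^2\tilde f^2)+\mathcal F(\tilde f)=\mu(f^2)+(\kappa-1)\mu(vf)^2,\qquad\mathcal F(g)\ge-\mu(\delta^2g^2).\tag{4.15}$$
For $\beta>0$, put
$$\mathcal K(g)=\mu(g^2)+\mathcal F\Big(\frac g{\delta+\beta}\Big).$$
By (4.15), $\mathcal K(g)\ge(1-(1+\beta)^{-2})\mu(g^2)$. So $\mathcal K$ is a nondegenerate finite-rank perturbation of the identity. The centered Gaussian law with covariance $\mathcal K$ therefore has a density $\phi$ with respect to the law of $B$. This density is the exponential of a quadratic polynomial in the variables $B_{\varphi_i/(\delta+\beta)}$, and $E\phi=1$.

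Conditionally on $B$, the variables $A$ and $U=A_1-\omega$ satisfy the assumptions of Lemma 4.4, with $a(f)=B_{\delta f}$. Hence $\sqrt{2\pi}\,m\,e^{A_1^2/2}\phi\,p_0$ is a probability density. Under it, $B$ has covariance $\mathcal K$, and $A$ is centered Gaussian with
$$\operatorname{Var}A_f=T[f]+\mathcal K(\delta\tilde f)=\mu(f^2)+(\kappa-1)\mu(vf)^2+\mathcal F\Big(\frac{\delta\tilde f}{\delta+\beta}\Big)-\mathcal F(\tilde f).$$
Since $\mu(\{0\})=0$, we have $\delta\varphi_i/(\delta+\beta)\to\varphi_i$ in $L^2(\mu)$ as $\beta\to0$. This covariance is thus $I+(\kappa-1)v\otimes v$ plus an operator of rank at most $6$ whose norm tends to $0$.

The density of this law of $A$ with respect to the isonormal law is $\sqrt{2\pi}\,m\,e^{A_1^2/2}\Psi_\phi$. Let $s_i$ be the eigenvalues of the covariance that differ from $1$. The formula for the relative entropy of two Gaussian laws gives
$$\log(\sqrt{2\pi}\,m)+\tfrac12+E\log\Psi_\phi=-\tfrac12\sum_i\Big(\log s_i+\frac1{s_i}-1\Big).$$
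As $\beta\to0$, the right side tends to $-\frac12(\log\kappa+1/\kappa-1)$. So
$$E\log\Psi_\phi\to-\tfrac12\log(2\pi m^2\kappa)-\frac1{2\kappa}.$$
Substituting this in (4.14) completes the proof. $\square$

PROOF OF THEOREM 2.2. By Propositions 4.6 and 4.7, $\Phi_n\to\rho-c(\mu)$. By (4.1), we eventually have $N(\varepsilon)\le n$ if $\rho>c(\mu)$, and $N(\varepsilon)>n$ if $\rho<c(\mu)$. $\square$

It remains to prove the corollaries. We no longer normalize $\vartheta$.

PROOF OF COROLLARY 2.3. Since $V\le2R$, Theorem 2.1 gives $\log N\sim R$.

For large $n$, choose $\varepsilon$ such that $R+\frac12\log(1+V)+C=\log n$, where $C$ is the constant of Theorem 2.1. Then $D(\log n)\le e_n\le\varepsilon=D(R)$. By (4.5) and $\varepsilon^2\ge r\vartheta$, we have $|(\log D)'|\le1/r$. Therefore
$$0\le\log\frac{e_n}{D(\log n)}\le\frac{\frac12\log(1+r)+C}r .$$
In infinite dimension, $r\to\infty$ with $n$. $\square$

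PROOF OF COROLLARY 2.4. From $\lambda_{r+1}\le\vartheta<\lambda_r$ and regular variation, we get $\vartheta/\lambda_{[ur]}\to u^b$ for every $u>0$. This gives (H1) with $\mu=\mu_b$, and also (H2). Potter's bounds [Bingham, Goldie and Teugels (1987), Theorem 1.5.6] and dominated convergence give $R\sim br/2$. The first formula now follows from Theorem 2.2.

For $\beta>0$, put $R_\pm=\log n-\frac12\log\log n-c_b\pm\beta$. The first formula shows that $N(D(R_-))\le n<N(D(R_+))$ for large $n$. That is, $D(R_+)<e_n\le D(R_-)$. $\square$

PROOF OF COROLLARY 2.5. Let $P=\mathcal N(0,I_d)$ and $\varepsilon^2=d\vartheta_d$. By (2.2), we can choose $\vartheta_d\le1/d$ so small that
$$\log N(\varepsilon)-R(\varepsilon)=\frac d2\log\frac{2\pi q(d)^2}d+\frac{d(d+2)}4\log\Big(1+\frac2d\Big)+o(1).$$
The second term on the right is $(d+1)/2+o(1)$. Theorem 2.2 applies with $\mu$ the unit mass at $1$, so the left side is $\frac12\log(\pi d)+\frac12-\gamma+o(1)$. Hence
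$$d\log\frac{2\pi e\,q(d)^2}d=\log(\pi d)-2\gamma+o(1).\qquad\square$$
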